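\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Sharp asymptotic behavior of solutions to the\\ one-dimensional $p$-system with measurable intermittent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

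\begin{abstract}
We study the large-time behavior of the one-dimensional $p$-system with a time-dependent damping coefficient $b(t)$ and distinct end states. Fujimura and Sobajima recently proved that small perturbations of a weak diffusion wave converge to it if $b$ is continuous, $b(t)\asymp(1+t)^{-\lambda}$ with $0\le\lambda<1$, and an auxiliary function attached to $b$ has a decaying derivative. We remove the last condition, the continuity and the pointwise lower bound. It is enough that $b$ be measurable, that $0\le b(t)\lesssim(1+t)^{-\lambda}$ with $-1\le\lambda<1$, and that the integrals of $b$ over intervals of length comparable to $(1+t)^\lambda$ be bounded below. We also allow waves of arbitrary strength and slowly varying data of arbitrary amplitude. The logarithmic loss at $\lambda=1/7$ disappears, and finitely many correctors give the rate $(1+t)^{-3(1+\lambda)/4}$ for all $-1<\lambda<1$. The uniform rates for the specific volume are shown to be optimal. The main tool is an observability inequality from measurable sets of times for wave equations with variable coefficients.
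\end{abstract}

\section{Introduction}

The subject of this paper is the $p$-system with a friction that varies in time:
\begin{equation}\label{eq:p}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p(v)_x=-b(t)u, &\qquad&(x,t)\in\R\times(0,\infty),\\
&(v,u)(x,0)=(v_0,u_0)(x), &&x\in\R.
\end{aligned}
\right.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$ of a gas in a porous medium. The pressure $p\in C^\infty((0,\infty))$ satisfies $p'<0$. The coefficient $b\ge0$ is only measurable, and it may vanish on large sets. The data connect two constant states:
\begin{equation}\label{eq:far}
(v_0,u_0)(x)\to(v_\pm,u_\pm)\quad(x\to\pm\infty),\qquad v_\pm>0,\quad v_+\ne v_-.
\end{equation}

For constant $b>0$, Hsiao--Liu \cite{HL} proved convergence to a diffusion wave $(\bar v,\bar u)$, that is, to a self-similar solution of the system given by Darcy's law. They assumed that the initial perturbation and the wave strength $|v_+-v_-|+|u_+-u_-|$ are small. Nishihara \cite{Ni} obtained the uniform rates $t^{-3/4}$ for $v-\bar v$ and $t^{-5/4}$ for $u-\bar u$. Zhao \cite{Zh} treated strong waves and a class of large data.

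For $b(t)=(1+t)^{-\lambda}$, the linear damped wave equation is diffusive when $-1\le\lambda<1$; see Wirth \cite{Wi}. Weak diffusion waves of \eqref{eq:p} with $0\le\lambda<1$ were studied by Li--Li--Mei--Zhang \cite{Li} and Cui--Yin--Zhang--Zhu \cite{Cui}, and the endpoint $\lambda=-1$ was studied in \cite{Li2}. The rate in \cite{Cui} is
\begin{equation}\label{eq:known}
\|(v-\bar v)(t)\|_{L^\infty}=
\begin{cases}
O\bigl(t^{-3(1+\lambda)/4}\bigr),&0\le\lambda<1/7,\\
O\bigl(t^{-(1-\lambda)}\bigr),&1/7<\lambda<1,
\end{cases}
\end{equation}
with the loss of an arbitrarily small power at $\lambda=1/7$. For $1/7<\lambda<1$, Geng--Huang--Jin--Wu \cite{GHJW} added self-similar correctors to a weak wave in Eulerian coordinates. Their remainder is $O(t^{-3(1+\lambda)/4})$, with an extra factor $\log t$ when $\frac{3(1+\lambda)}{4(1-\lambda)}$ is an integer. For smooth damping, we also mention the large-data existence results in \cite{CLLMZ} and the recent works \cite{CBSZ,Su} on perturbations of a constant state.

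The closest work is that of Fujimura--Sobajima \cite{FS}, where $b$ need not be differentiable. It is based on two functions $g,h$ solving
\begin{equation}\label{eq:gh}
1+g'=bg,\qquad 1-h'=bh.
\end{equation}
(The function $g$ also appears in Lin--Nishihara--Zhai \cite{LNZ}.) The class $\mathcal D$ of \cite{FS} consists of the continuous $b$ such that
\[
b(t)\asymp(1+t)^{-\lambda},\qquad |g'(t)|\lesssim(1+t)^{-(1-\lambda)},\qquad 0\le\lambda<1.
\]
For $b\in\mathcal D$ and weak waves, the main theorem of \cite{FS} gives \eqref{eq:known}, and the rate $t^{-6/7}(\log t)^{1/2}$ at $\lambda=1/7$. The condition on $g'$ is restrictive. It excludes even $b(t)=2+\sin t$, for which $g$ is periodic and not constant.

We work in the following class, which involves only the size of $b$.

\begin{definition}\label{def:B}
Let $-1\le\lambda<1$ and $\ell(t):=(1+t)^\lambda$. A measurable function $b$ on $[0,\infty)$ belongs to $\cB_\lambda$ if there are $c_0,c_1,A>0$ such that
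\begin{equation}\label{eq:B}
0\le b(t)\le\frac{c_1}{\ell(t)},\qquad \int_t^{t+A\ell(t)}b(s)\,ds\ge c_0\qquad(t\ge0).
\end{equation}
\end{definition}

Every measurable $b\asymp(1+t)^{-\lambda}$ belongs to $\cB_\lambda$, and so does $(1+t)^{-\lambda}\omega((1+t)^{1-\lambda})$ for every bounded measurable periodic $\omega\ge0$ that is not zero almost everywhere. For instance, $\omega$ may be the indicator function of a periodic Cantor set of small positive density.

Our results improve the main theorem of \cite{FS} in four respects.
\begin{enumerate}
\item The class $\mathcal D$ is replaced by $\cB_\lambda$. Outside $\mathcal D$, the velocity profile of \cite{FS} can fail at leading order, and it has to be built from $h$ rather than $g$.
\item The wave strength and the amplitude of the data may be arbitrary, provided that the data vary slowly.
\item There is no loss at $\lambda=1/7$. We also obtain an expansion with the remainder of \cite{GHJW}, for all $b\in\cB_\lambda$ and without logarithms. The removal of these losses appears to be new even for $b(t)=(1+t)^{-\lambda}$.
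\item Both exponents in \eqref{eq:known} are shown to be optimal.
\end{enumerate}

Where $b$ vanishes, the energy identity gives no dissipation. We recover it from an observability inequality on measurable sets of times (Lemma~\ref{lem:obs}). Conditions like \eqref{eq:B} are known in control theory as persistent excitation; see \cite{HMV,HST} for intermittently damped equations whose principal part is independent of time, and \cite{Kl} for linear waves with space-time dependent damping. Our principal part depends on the solution, and freezing it would lose a derivative. We avoid this loss by observing each dyadic frequency on its own time scale. We take the antiderivative formulation from \cite{HL}, the functions $g,h$ and the diffusion wave with time variable $\int_0^th$ from \cite{FS}, and the idea of adding correctors from \cite{GHJW}. Our correctors solve linear parabolic problems, since self-similar ones are not available for rough $b$.

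Section~\ref{sec:2} introduces the profiles and the perturbation equation, and states the results. Section~\ref{sec:3} contains the estimates for $g$, $h$ and the profiles. In Section~\ref{sec:4} we prove the observability inequality, the energy estimates and the main theorem. Section~\ref{sec:5} proves optimality.

\section{Reformulations and results}\label{sec:2}

\subsection{Reformulations}

Fix $b\in\cB_\lambda$. We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\cS$ for the Schwartz space. Put $a(v):=-p'(v)>0$, $B(t):=\int_0^tb(s)\,ds$, and
\[
\cK f(t):=\int_0^te^{B(s)-B(t)}f(s)\,ds,\qquad\text{so that}\quad(\partial_t+b)\cK f=f.
\]
The functions
\[
g(t):=\int_t^\infty e^{B(t)-B(s)}\,ds,\qquad h(t):=g(0)e^{-B(t)}+\cK1(t)
\]
are locally Lipschitz and satisfy \eqref{eq:gh} almost everywhere. For a length $L\ge1$ we set
\[
H(t):=\int_0^th(s)\,ds,\qquad\tau(t):=L^2+H(t).
\]
We also use the numbers
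\[
\rho:=\begin{cases}1,&\lambda\le0,\\ \frac{1-\lambda}{1+\lambda},&\lambda>0,\end{cases}
\qquad N:=\Bigl\lfloor\frac3{4\rho}\Bigr\rfloor,\qquad\mu_n:=\min\Bigl\{\frac34,(n+1)\rho\Bigr\}.
\]
Thus $\mu_N=3/4$, and $N=0$ exactly when $\lambda<1/7$.

By van Duyn--Peletier \cite{DP}, for any $v_\pm>0$ with $v_+\ne v_-$ the problem
\begin{equation}\label{eq:phi}
(a(\phi)\phi')'+\tfrac12\xi\phi'=0,\qquad\phi(\pm\infty)=v_\pm,
\end{equation}
has a unique solution, which is strictly monotone. We call $(v^\circ,u^\circ)$ a \emph{background} if $v^\circ>0$, $(v^\circ)',(u^\circ)'\in\cS$, and $(v^\circ,u^\circ)$ has the limits \eqref{eq:far}. We treat two settings together.
\begin{itemize}
\item[(S)] \emph{Weak waves.} Here $L=1$, $v^\circ=\phi$ and $u^\circ(x)=u_-+(u_+-u_-)\int_{-\infty}^xm_0$, with a fixed $m_0\in C_c^\infty(\R)$ of integral $1$. The values $v_\pm$ lie in a fixed compact subset of $(0,\infty)$, and $\delta:=|v_+-v_-|+|u_+-u_-|\le1$.
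\item[(L)] \emph{Large data.} The background is fixed but arbitrary, $L\ge1$, and $\delta:=1$.
\end{itemize}
Constants may depend on $p$, $b$ and the objects fixed in (S) or (L). They do not depend on $L$, $\delta$, $T$ or the shift $x_0$ below, except in statements about $t\to\infty$ and in Section~\ref{sec:5}.

Let $\sigma(x,s)$ be the bounded solution of
\begin{equation}\label{eq:sigma}
\sigma_s+p(\sigma)_{xx}=0\quad(s>1),\qquad\sigma(x,1)=v^\circ(x),
\end{equation}
and define $x_1$ by $\int_\R(v^\circ(x)-\phi(x+x_1))\,dx=0$. For $x_0\in\R$, put
\begin{align*}
v^{(0)}&:=\sigma\Bigl(\frac{x+x_0}L,\frac\tau{L^2}\Bigr),&u^{(0)}&:=-h\,p(v^{(0)})_x,\\
\bar v&:=\phi\Bigl(\frac{x+x_0+Lx_1}{\sqrt\tau}\Bigr),&\bar u&:=-h\,p(\bar v)_x.
\end{align*}
The pair $(\bar v,\bar u)$ is our diffusion wave. In (S) it coincides with $(v^{(0)},u^{(0)})$.

For a pair with $v_t=u_x$, define the residual $\cR(v,u):=u_t+bu+p(v)_x$. Both pairs above satisfy $v_t=u_x$, and $h'+bh=1$ gives
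\begin{equation}\label{eq:R0}
R_0:=\cR(v^{(0)},u^{(0)})=-h\,p(v^{(0)})_{xt},\qquad\cR(\bar v,\bar u)=-h\,p(\bar v)_{xt}.
\end{equation}
For $1\le n\le N$ we define correctors recursively by
\begin{equation}\label{eq:Y}
\begin{gathered}
Y_{n,t}=h\bigl(a(v^{(0)})Y_{n,x}\bigr)_x-\cK R_{n-1},\qquad Y_n(x,0)=0,\\
v^{(n)}:=v^{(n-1)}+Y_{n,x},\qquad u^{(n)}:=u^{(n-1)}+Y_{n,t},\qquad R_n:=\cR(v^{(n)},u^{(n)}).
\end{gathered}
\end{equation}
Applying $\partial_t+b$ to the first equation, we find
\begin{equation}\label{eq:Rn}
R_n=h\bigl(a(v^{(0)})Y_{n,x}\bigr)_{xt}+\bigl(p(v^{(n)})-p(v^{(n-1)})+a(v^{(0)})Y_{n,x}\bigr)_x.
\end{equation}
Neither \eqref{eq:R0} nor \eqref{eq:Rn} involves a derivative of $b$, $g$ or $h$.

The initial layer is
\[
\hat u:=u^\circ(x/L)e^{-B(t)},\qquad\hat v:=-L^{-1}(u^\circ)'(x/L)\,g(t)e^{-B(t)}.
\]
It satisfies $\hat v_t=\hat u_x$ and $\hat u_t+b\hat u=0$. Put $(\widetilde v,\widetilde u):=(v^{(N)}+\hat v,u^{(N)}+\hat u)$. We seek a solution of \eqref{eq:p} in the form $(v,u)=(\widetilde v+V_x,\widetilde u+V_t)$, which leads to
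\begin{equation}\label{eq:V}
\left\{
\begin{aligned}
&V_{tt}+bV_t+\bigl(p(\widetilde v+V_x)-p(\widetilde v)\bigr)_x=F:=-R_N-\bigl(p(\widetilde v)-p(v^{(N)})\bigr)_x,\\
&(V,V_t)(x,0)=(V_0,V_1)(x).
\end{aligned}
\right.
\end{equation}
Since $Y_n=Y_{n,t}=0$ at $t=0$, the data do not involve the correctors:
\begin{equation}\label{eq:data}
V_0'=v_0-(v^{(0)}+\hat v)(\cdot,0),\qquad V_1=u_0-(u^{(0)}+\hat u)(\cdot,0).
\end{equation}
In (S) these are exactly the data $(V_0,V_1)$ of \cite{FS}, because $h(0)=g(0)$.

A solution on $[0,T]$ means a function $V\in C([0,T];H^3)\cap C^1([0,T];H^2)$ with $V_{tt}\in L^\infty(0,T;H^1)$ and $\inf(\widetilde v+V_x)>0$ that satisfies \eqref{eq:V} for almost every $t$.

\subsection{Results}

Define
\begin{align*}
\cN(T)^2:={}&\sup_{0\le t\le T}\Bigl(\sum_{k=0}^3\tau^k\|\partial_x^kV\|^2+\sum_{k=0}^2\tau^{k+1}\|\partial_x^kV_t\|^2\Bigr)+\sum_{k=0}^2\int_0^T\frac{\tau^{k+1}}\ell\|\partial_x^kV_t\|^2\,dt,\\
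\Xi:={}&\Bigl(\sum_{k=0}^3L^{2k}\|\partial_x^kV_0\|^2+\sum_{k=0}^2L^{2k+2}\|\partial_x^kV_1\|^2\Bigr)^{1/2}+\delta L^{1/2}=\cN(0)+\delta L^{1/2}.
\end{align*}

\begin{proposition}[A priori estimate]\label{prop:ap}
Let $b\in\cB_\lambda$, and assume {\rm(S)} or {\rm(L)}. There are $\varepsilon_1,C_*>0$ such that every solution on $[0,T]$ with $\cN(T)+\delta L^{1/2}\le\varepsilon_1L^{3/2}$ satisfies $\cN(T)\le C_*\Xi$.
\end{proposition}

\begin{theorem}[Global existence]\label{thm:global}
Let $b\in\cB_\lambda$, and assume {\rm(S)} or {\rm(L)}. There is $\varepsilon>0$ such that, if $(V_0,V_1)\in H^3\times H^2$ and
\begin{equation}\label{eq:small}
\Xi\le\varepsilon L^{3/2},
\end{equation}
then \eqref{eq:V} has a unique global solution, and $\cN(T)\le C_*\Xi$ for all $T$.
\end{theorem}

In (S), condition \eqref{eq:small} says that $\|V_0\|_{H^3}+\|V_1\|_{H^2}+\delta$ is small. In (L), it says that $L$ is large and that the perturbation is small in a scale-invariant norm.

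\begin{theorem}[Main theorem]\label{thm:main}
Under the assumptions of Theorem~\ref{thm:global}, the pair $(v,u)=(\widetilde v+V_x,\widetilde u+V_t)$ solves \eqref{eq:p}--\eqref{eq:far} globally, with $(v_0,u_0)$ given by \eqref{eq:data}. For $0\le n\le N$ and $2\le q\le\infty$, as $t\to\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
\|(v-v^{(n)})(t)\|_{L^q}&=O\bigl(\tau^{\frac1{2q}-\mu_n}\bigr),\\
\|(u-u^{(n)}-\hat u)(t)\|_{L^q}&=O\bigl(\ell\,\tau^{\frac1{2q}-\frac12-\mu_n}\bigr).
\end{aligned}
\end{equation}
For $n=0$, the same bounds hold with $(\bar v,\bar u)$ in place of $(v^{(0)},u^{(0)})$. In particular,
\[
\|(v-\bar v)(t)\|_{L^\infty}=
\begin{cases}
O\bigl((\log t)^{-3/4}\bigr),&\lambda=-1,\\
O\bigl(t^{-3(1+\lambda)/4}\bigr),&-1<\lambda\le1/7,\\
O\bigl(t^{-(1-\lambda)}\bigr),&1/7\le\lambda<1,
\end{cases}
\]
\[
\|(u-\bar u)(t)\|_{L^\infty}=
\begin{cases}
O\bigl(t^{-1}(\log t)^{-5/4}\bigr),&\lambda=-1,\\
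O\bigl(t^{-(5+\lambda)/4}\bigr),&-1<\lambda\le1/7,\\
O\bigl(t^{-3(1-\lambda)/2}\bigr),&1/7\le\lambda<1,
\end{cases}
\]
and, for every $-1<\lambda<1$,
\[
\|(v-v^{(N)})(t)\|_{L^\infty}=O\bigl(t^{-3(1+\lambda)/4}\bigr),\qquad
\|(u-u^{(N)})(t)\|_{L^\infty}=O\bigl(t^{-(5+\lambda)/4}\bigr).
\]
\end{theorem}

\begin{corollary}[Data of arbitrary amplitude]\label{cor:large}
Let $b\in\cB_\lambda$, and let $(v^\circ,u^\circ)$ be any background. For all sufficiently large $L$, Theorem~\ref{thm:main} applies to $(v_0,u_0)(x)=(v^\circ,u^\circ)(x/L)$, with $x_0=g(0)(u_+-u_-)/(v_+-v_-)$.
\end{corollary}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $(v,u)$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[\rm(i)] If $\lambda>-1$, then $\limsup_{t\to\infty}t^{1-\lambda}\|(v-\bar v)(t)\|_{L^\infty}>0$.
\item[\rm(ii)] Suppose that \eqref{eq:small} is strict. There are arbitrarily small $Z\in H^3$ such that the solution $(v^Z,u^Z)$ corresponding to $(V_0+Z,V_1)$ satisfies
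\[
\limsup_{t\to\infty}\tau^\mu\|(v^Z-v)(t)\|_{L^\infty}=\infty\qquad\text{for every }\mu>3/4.
\]
\end{enumerate}
\end{theorem}

By (i), the rate for $v-\bar v$ is exact for every solution when $\lambda\ge1/7$. By (ii), no profile independent of $(V_0,V_1)$ improves the exponent $3/4$ in this class of data. In this sense the expansion cannot be continued beyond $v^{(N)}$.

\begin{remark}
Assume (S) and $\lambda\ge0$. The profile in the main theorem of \cite{FS} is
\[
\bar v_g=\phi\Bigl(\frac{x+x_0}{\sqrt{1+G}}\Bigr),\qquad\bar u_g=-g\,p(\bar v_g)_x,\qquad G(t)=\int_0^tg(s)\,ds.
\]
As noted there, $(gh)'=g-h$. Hence $|G-H|\lesssim\ell^2\lesssim\tau^{1-\rho}$ by Lemma~\ref{lem:aux}, and the mean value theorem gives
\[
\|\bar v_g-\bar v\|_{L^q}\lesssim\tau^{\frac1{2q}-\rho},\qquad
\|\bar u_g-\bar u-(h-g)p(\bar v)_x\|_{L^q}\lesssim\ell\,\tau^{\frac1{2q}-\frac12-\rho}.
\]
For $b\in\mathcal D$, the proof of \cite[Lemma~3.1]{FS} shows that $|g-h|\lesssim(1+t)^{2\lambda-1}\asymp\ell\tau^{-\rho}$. Thus Theorem~\ref{thm:main} contains the main theorem of \cite{FS}, with the logarithm removed.

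Now let $b\in\cB_0$ be periodic and not almost everywhere constant. Then $g$ is periodic, and $h$ approaches a periodic solution of $1-h'=bh$. If that solution were $g$, then \eqref{eq:gh} would give $g'=0$, and $b$ would be constant. So $\limsup_{t\to\infty}|g-h|>0$. Consequently $\|u-\bar u_g\|_{L^\infty}$ is not $o(t^{-1/2})$, although $u$ itself is of size $t^{-1/2}$.
\end{remark}

\section{Auxiliary functions and asymptotic profiles}\label{sec:3}

\subsection{Auxiliary functions}

Let $T_0=0$ and $T_{j+1}=T_j+A\ell(T_j)$. Then $T_j\to\infty$ and
\begin{equation}\label{eq:part}
\frac{1+T_{j+1}}{1+T_j}\le1+A,\qquad\int_{T_j}^{T_{j+1}}b\,dt\ge c_0.
\end{equation}

\begin{lemma}\label{lem:aux}
The following statements hold uniformly in $L\ge1$.
\begin{enumerate}
\item[\rm(a)] $g\asymp h\asymp\ell$. Hence $1+H\asymp(1+t)^{1+\lambda}$ if $\lambda>-1$, and $1+H\asymp\log(e+t)$ if $\lambda=-1$.
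\item[\rm(b)] $\ell^2\lesssim\tau^{1-\rho}$, and $1\le\tau(t)/\tau(s)\le\bigl(\frac{1+t}{1+s}\bigr)^C$ for $s\le t$.
\item[\rm(c)] For all $m,r,r'\in\R$, we have $e^{-B}\lesssim(1+t)^{-m}$ and $\cK[\ell^r\tau^{r'}]\lesssim\ell^{r+1}\tau^{r'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:part}, $\int_{T_j}^{T_{j+1}}\ell^{-1}\,dt\le C$. Counting the intervals $[T_j,T_{j+1}]$ contained in $[s,t]$, we get $B(t)-B(s)\ge2c\int_s^t\ell^{-1}-C$ for some $c>0$. Since $\ell(t)/(1+t)\to0$, it follows that for every $m$
\begin{equation}\label{eq:kernel}
\Bigl(\frac{1+t}{1+s}\Bigr)^me^{B(s)-B(t)}\le C_m\exp\Bigl(-c\int_s^t\ell^{-1}\Bigr)\qquad(0\le s\le t).
\end{equation}
The right-hand side has bounded integral against $ds/\ell(s)$ on $[0,t]$, and against $dt/\ell(t)$ on $[s,\infty)$. This proves the bound for $e^{-B}$, and $g+h\lesssim\ell$.

For the lower bounds, note that $\int b\le C$ over $[t-\ell(t)/2,t+\ell(t)]\cap[0,\infty)$. This gives $g\gtrsim\ell$, and $h\gtrsim\ell$ whenever $t\ge\ell(t)/2$. In the remaining case $t<1$, and $h\ge g(0)e^{-B(1)}$. This proves (a).

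Statement (b) follows from (a), since $\tau'/\tau=h/\tau\le C/(1+t)$. The estimate for $\cK$ follows from (b) and \eqref{eq:kernel}.
\end{proof}

We shall often use $\ell\,dt\asymp d\tau$ and $L^2\le\tau\le L^2(1+H)$.

\subsection{Asymptotic profiles}

The profiles $v^{(n)},u^{(n)}$ depend on $x$ only through $x+x_0$, so we take $x_0=0$ up to and including Lemma~\ref{lem:corr}. For a function $f(x,s)$ we write $f=\cO(\omega)$ if
\[
\|x^j\partial_x^kf(\cdot,s)\|\le C_{jk}\,\omega\,s^{\frac14+\frac{j-k}2}\qquad\text{for all }j,k\ge0.
\]
Equivalently, $\omega^{-1}f(\sqrt s\,\cdot,s)$ is bounded in $\cS$. For functions of $(x,t)$ we take $s=\tau(t)$.

If $f=\cO(\omega)$, then $f_x=\cO(s^{-1/2}\omega)$ and $|\partial_x^kf|\le C_k\omega s^{-k/2}$. The class $\cO(\omega)$ is preserved under multiplication by any $\alpha$ with $|\partial_x^k\alpha|\le C_ks^{-k/2}$. By Lemma~\ref{lem:aux}(c), $\cK$ maps $\cO(\tau^r)$ into $\cO(\ell\tau^r)$.

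\begin{lemma}\label{lem:heat}
Let $s_0\ge1$ and $0\le\beta\le3/4$. Let $\alpha(x,s)$ be smooth, with $\alpha\ge c>0$ and $|\partial_x^k\alpha|\le C_ks^{-k/2}$ for $s\ge s_0$ and $k\ge0$. Suppose that $f\in C([s_0,\infty);\cS)$, $f=\cO(s^{-1/2-\beta})$ and $Y(\cdot,s_0)=\cO(s_0^{1/2-\beta})$. Then the solution $Y\in C^1([s_0,\infty);\cS)$ of $Y_s=(\alpha Y_x)_x+f$ satisfies $Y=\cO(s^{1/2-\beta})$, with constants independent of $s_0$.
\end{lemma}

\begin{proof}
Put $\gamma=\frac32-2\beta\ge0$. We have $\|f\|_{L^1}\lesssim s^{-\beta}$ and $\|Y(s_0)\|_{L^1}\lesssim s_0^{1-\beta}$. The $L^1$ contraction property therefore gives $\|Y\|_{L^1}\lesssim s^{1-\beta}$.

For $y_k:=s^k\|\partial_x^kY\|^2$, the energy identity and Young's inequality give
\[
sy_k'+cy_{k+1}\le C\sum_{j\le k}y_j+Cs^\gamma.
\]
We use Fourier splitting \cite{Sch}. Separating the frequencies at a large multiple of $s^{-1/2}$, we obtain, for $j\le k$ and any $\theta>0$,
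\[
y_j\le\theta y_{k+1}+C_\theta s^{-1/2}\|Y\|_{L^1}^2\le\theta y_{k+1}+C_\theta s^\gamma.
\]
Hence $sy_k'+y_k\le Cs^\gamma$, and so $y_k\lesssim s^\gamma$.

For $m_j:=\|x^jY\|^2$ and $j\ge1$, integration by parts gives
\[
m_j'\le Cm_{j-1}+\frac{m_j}{2s}+2s\|x^jf\|^2\le Cm_{j-1}+\frac{m_j}{2s}+Cs^{\gamma+j-1}.
\]
Since $\gamma+j>1/2$, induction yields $m_j\lesssim s^{\gamma+j}$. The seminorms $\|x^j\cdot\|$ and $\|\partial_x^k\cdot\|$ generate the topology of $\cS$. Applying this fact to $Y(\sqrt s\,\cdot,s)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have $v^{(0)}_x=\cO(\delta\tau^{-1/2})$, $v^{(0)}_t=\cO(\delta\ell\tau^{-1})$ and $v^{(0)}-\bar v=\cO\bigl((\tau/L^2)^{-3/4}\bigr)$.
\end{lemma}

\begin{proof}
Integration of \eqref{eq:phi} gives
\[
a(\phi)\phi'(\xi)=c_\phi\exp\Bigl(-\int_0^\xi\frac{y\,dy}{2a(\phi(y))}\Bigr),\qquad|c_\phi|\asymp|v_+-v_-|.
\]
So every Schwartz seminorm of $\phi'$ is at most a constant times $|v_+-v_-|$. This settles (S).

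In (L), we use the classical theory of uniformly parabolic equations in divergence form \cite[Chapter~V]{LSU}. Problem \eqref{eq:sigma} has a unique bounded smooth solution, with values in $[\inf v^\circ,\sup v^\circ]$ and with derivatives bounded on bounded time intervals. The interior derivative estimates and parabolic scaling give $|\partial_x^k\sigma|\le C_ks^{-k/2}$. Put
\[
\sigma^*=\phi\Bigl(\frac{x+x_1}{\sqrt s}\Bigr),\qquad\alpha=\int_0^1a\bigl(\sigma^*+\theta(\sigma-\sigma^*)\bigr)\,d\theta.
\]
Let $Y$ solve $Y_s=(\alpha Y_x)_x$ with $Y(x,1)=\int_{-\infty}^x(\sigma-\sigma^*)(y,1)\,dy$. This datum lies in $\cS$ by the choice of $x_1$. Both $Y_x$ and $\sigma-\sigma^*$ are bounded solutions of $z_s=(\alpha z)_{xx}$ with the same datum, so they coincide. Lemma~\ref{lem:heat} with $\beta=3/4$ gives $\sigma-\sigma^*=\cO(s^{-3/4})$, and hence $\sigma_x=\cO(s^{-1/2})$. The assertions follow by scaling and from $v^{(0)}_t=-h\,p(v^{(0)})_{xx}$.
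\end{proof}

\begin{lemma}\label{lem:corr}
If $\delta/L$ is small enough, the functions $v^{(n)}$, $0\le n\le N$, are well defined and take values in a fixed compact subset of $(0,\infty)$. Moreover,
\begin{gather*}
Y_n=\cO(\delta\tau^{\frac12-n\rho}),\qquad Y_{n,t}=\cO(\delta\ell\tau^{-\frac12-n\rho})\qquad(1\le n\le N),\\
R_n=\cO(\delta\tau^{-\frac12-(n+1)\rho})\qquad(0\le n\le N).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:R0} and Lemma~\ref{lem:sigma}, $R_0=\cO(\delta\ell^2\tau^{-3/2})=\cO(\delta\tau^{-1/2-\rho})$. Assume the assertions up to $n-1$. In the time variable $s=\tau$, equation \eqref{eq:Y} has the form treated in Lemma~\ref{lem:heat}, with
\[
f=-h^{-1}\cK R_{n-1}=\cO(\delta\tau^{-1/2-n\rho}),\qquad\beta=n\rho\le3/4.
\]
This gives the bound for $Y_n$, and the bound for $Y_{n,t}$ follows from \eqref{eq:Y}. In particular $|Y_{n,x}|\le C\delta L^{-2\rho}$, which is small when $\delta/L$ is small.

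The first term of \eqref{eq:Rn} is $\cO(\delta\ell^2\tau^{-3/2-n\rho})$. The second is the $x$-derivative of
\[
Y_{n,x}\int_0^1\bigl[a(v^{(0)})-a(v^{(n-1)}+\theta Y_{n,x})\bigr]\,d\theta=\cO(\delta^2\tau^{-(n+1)\rho}).
\]
Since $\ell^2\lesssim\tau^{1-\rho}$, both terms satisfy the claimed bound.
\end{proof}

\begin{lemma}\label{lem:F}
If $\delta/L$ is small enough, $\widetilde v$ takes values in a fixed compact subset of $(0,\infty)$, and for $k\ge0$
\begin{gather}
\|\partial_x^{k+1}\widetilde v\|\lesssim\tau^{-\frac14-\frac k2},\qquad\|\widetilde v_t\|_{L^\infty}\lesssim\ell\tau^{-1}+L^{-1}e^{-B},\qquad\|\partial_x^kF\|\lesssim\delta L^{\frac12}\tau^{-1-\frac k2},\label{eq:tv}\\
\int_0^\infty\ell\|F\|\,dt\lesssim\delta L^{\frac12},\qquad\int_0^\infty\ell\tau^{k+1}\|\partial_x^kF\|^2\,dt\lesssim\delta^2L.\label{eq:F}
\end{gather}
\end{lemma}

\begin{proof}
Put $\gamma=(N+1)\rho>3/4$. By Lemma~\ref{lem:aux}(c) and $1\le\tau/L^2\le1+H$,
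\[
\|\partial_x^k\hat v\|\lesssim\delta L^{-1}\tau^{\frac14-\frac k2}(\tau/L^2)^{-\gamma},\qquad\|\hat v\|_{L^\infty}\lesssim\delta L^{-1},\qquad\|\hat v_t\|_{L^\infty}\lesssim L^{-1}e^{-B}.
\]
With Lemmas~\ref{lem:sigma} and~\ref{lem:corr}, this proves the assertions on $\widetilde v$. Next we write $p(\widetilde v)-p(v^{(N)})=\hat v\int_0^1p'(v^{(N)}+\theta\hat v)\,d\theta$, and use the bound for $R_N$ together with $L^{-2\gamma}\le L^{-1}$. We obtain
\[
\|\partial_x^kF\|\lesssim\delta L^{-1}\tau^{-\frac14-\frac k2}(\tau/L^2)^{-\gamma}.
\]
The estimates for $F$ follow, because $\gamma>3/4$ and $\ell\,dt\asymp d\tau$.
\end{proof}

\section{Energy estimates}\label{sec:4}

\subsection{An observability inequality}

Let $\mathscr F$ denote the Fourier transform in $x$, and put $\|f\|_{\mathscr FL^1}:=\|\mathscr Ff\|_{L^1}$. Recall that $\|f\|_{L^\infty}\lesssim\|f\|_{\mathscr FL^1}\lesssim\|f\|^{1/2}\|f_x\|^{1/2}$.

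\begin{lemma}\label{lem:obs}
Let $I$ be a compact interval of length $d$, and let $S\subset I$ be measurable with $|S|\ge\vartheta d$, $\vartheta>0$. Suppose that $\alpha\in C^1(\R\times I)$ satisfies
\[
0<\alpha_-\le\alpha\le\alpha_+,\qquad\|\alpha_t(t)\|_{L^\infty}+\|\alpha_x(t)\|_{\mathscr FL^1}\le\kappa,\qquad\kappa d\le M.
\]
If $w\in C(I;H^1)\cap C^1(I;L^2)$ and $w_{tt}-(\alpha w_x)_x=f\in L^2(I;L^2)$, then
\[
\int_I\|w_t\|^2\,dt\le C\int_S\|w_t\|^2\,dt+Cd^2\int_I\bigl(\kappa^2\|w_x\|^2+\|f\|^2\bigr)\,dt,
\]
where $C$ depends only on $\vartheta$, $\alpha_\pm$ and $M$.
\end{lemma}

\begin{proof}
After dividing $x$ and $t$ by $d$, we may assume that $I=[0,1]$ and $\kappa\le M$.

\emph{Step 1: frequency decomposition.} Let $\nu_0\in(0,1)$, to be fixed in Step 2, and put $\nu_j=2^j\nu_0$. Take real, even, smooth functions $\psi_j$, $j\ge0$, such that
\[
\sum_j\psi_j(\zeta)^2=1,\qquad\Bigl(\sum_j\psi_j'(\zeta)^2\Bigr)^{1/2}\le\frac C{|\zeta|},
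\]
with $\psi_0$ supported in $\{|\zeta|\le2\nu_0\}$ and $\psi_j$ supported in $\{\nu_j/2\le|\zeta|\le2\nu_j\}$ for $j\ge1$. Then $z_j:=\psi_j(D)w$ satisfies
\[
z_{j,tt}-(\alpha z_{j,x})_x=f_j:=\psi_j(D)f+\partial_x[\psi_j(D),\alpha]w_x.
\]
We need a commutator estimate of Calder\'on type, which is elementary here. We have
\[
\sum_j\zeta^2|\psi_j(\zeta)-\psi_j(\zeta-\mu)|^2\le C\mu^2.
\]
Indeed, this follows from $\sum\psi_j^2=1$ if $|\zeta|\le2|\mu|$, and from the derivative bound otherwise. By Plancherel's theorem, $\sum_j\|\partial_x[\psi_j(D),e^{i\mu x}]y\|^2\le C\mu^2\|y\|^2$. Since
\[
\alpha(x,t)=\alpha(0,t)+\frac1{2\pi}\int_\R\mathscr F\alpha_x(\mu,t)\,\frac{e^{i\mu x}-1}{i\mu}\,d\mu,
\]
Minkowski's inequality yields $\sum_j\|f_j\|^2\le C(\|f\|^2+\kappa^2\|w_x\|^2)$. It is therefore enough to prove, uniformly in $j$, that
\begin{equation}\label{eq:block}
\int_I\|z_{j,t}\|^2\,dt\le C\int_S\|z_{j,t}\|^2\,dt+C\mathcal E_j,\qquad\mathcal E_j:=\int_I\bigl(\kappa^2\|z_{j,x}\|^2+\|f_j\|^2\bigr)\,dt.
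\end{equation}

\emph{Step 2: short intervals.} Write $z=z_j$ and $\nu=\nu_j$. Let $\Pi$ be the Fourier projection onto $\{|\zeta|\le2\nu\}$, and put $y:=\Pi(\alpha z_x)_x$. Then
\[
z_{tt}=y+\Pi f_j,\qquad\|y_t\|\le2\nu\kappa\|z_x\|+4\alpha_+\nu^2\|z_t\|.
\]
Divide $I$ into $2^j$ intervals $J$ of length $|J|=\nu_0/\nu$. Call $J$ \emph{good} if $|S\cap J|\ge\vartheta|J|/2$. The good intervals have total length at least $\vartheta/2$.

Let $J$ be good, with left endpoint $t_J$, and set
\[
m_J:=\sup_J\|z_t\|,\qquad O_J^2:=\frac1{|J|}\int_{S\cap J}\|z_t\|^2\,dt,\qquad\Lambda(t):=z_t(t_J)+(t-t_J)y(t_J).
\]
Then
\begin{equation}\label{eq:affine}
\sup_J\|z_t-\Lambda\|\le|J|\int_J\|y_t\|\,dt+\int_J\|f_j\|\,dt\le4\alpha_+\nu_0^2m_J+C\mathcal E_j^{1/2}.
\end{equation}
Let $\bar t$ be the barycenter of $S\cap J$. The variance of $t$ over $S\cap J$ is at least $|S\cap J|^2/12$. Since $\Lambda$ is affine,
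\[
\frac1{|S\cap J|}\int_{S\cap J}\|\Lambda\|^2\,dt\ge\|\Lambda(\bar t)\|^2+\frac{\vartheta^2|J|^2}{48}\|y(t_J)\|^2.
\]
Thus $\sup_J\|\Lambda\|+|J|\,\|y(t_J)\|\le C_\vartheta\bigl(|J|^{-1}\int_{S\cap J}\|\Lambda\|^2\,dt\bigr)^{1/2}$. Combining this with \eqref{eq:affine}, we get
\[
m_J+|J|\,\|y(t_J)\|\le C\bigl(O_J+\nu_0^2m_J+\mathcal E_j^{1/2}\bigr),
\]
where $C$ depends only on $\vartheta$ and $\alpha_+$. We now fix $\nu_0$ so that $C\nu_0^2\le1/2$. Then
\begin{equation}\label{eq:good}
m_J^2+|J|^2\|y(t_J)\|^2\le C(O_J^2+\mathcal E_j).
\end{equation}
If $j=0$, then $J=I$ is good, and \eqref{eq:good} gives \eqref{eq:block}.

\emph{Step 3: high frequencies.} If $j\ge1$, then $\|z\|\le2\nu^{-1}\|z_x\|$, and so
\[
\alpha_-\|z_x\|^2\le-\int yz\,dx\le2\nu^{-1}\|y\|\,\|z_x\|.
\]
Hence $\|z_x\|\le C|J|\,\|y\|$. By \eqref{eq:good}, the energy $e:=\|z_t\|^2+\int\alpha z_x^2\,dx$ satisfies $e(t_J)\le C(O_J^2+\mathcal E_j)$ for every good $J$. Since $|e'|\le Ce+\|f_j\|^2$, Gronwall's inequality in both time directions gives
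\[
\sup_Ie\le C(O_J^2+\mathcal E_j).
\]
Multiplying by $|J|$ and summing over the good intervals, we obtain \eqref{eq:block}.
\end{proof}

\subsection{Energy estimates for $V$}\label{sec:energy}

Let $V$ satisfy the assumptions of Proposition~\ref{prop:ap} with $\varepsilon_1\le1$, and put $v=\widetilde v+V_x$. Since $\tau\ge L^2$, Sobolev's inequality gives
\[
\|V_x\|_{L^\infty}\le\varepsilon_1,\qquad\|V_{xx}\|\le\tau^{-1/4},\qquad\|V_{xxx}\|\le\tau^{-3/4},\qquad\|V_{xt}\|_{L^\infty}\le\tau^{-1/2}.
\]
Also $\delta/L\le\varepsilon_1$. We fix $\varepsilon_1$ so small that Lemmas~\ref{lem:corr} and~\ref{lem:F} apply, and that $\widetilde v+\theta V_x$, $0\le\theta\le1$, stays in a fixed compact subset of $(0,\infty)$.

Put $\eta(t):=L^{-1}e^{-B(t)}+\|V_{xt}(t)\|_{L^\infty}$, so that $\eta\lesssim\tau^{-1/2}$. From
\[
\|V_{xt}\|_{L^\infty}\le\tau^{-1/4}\|V_{xt}\|+\tau^{1/4}\|V_{xxt}\|
\]
and the Cauchy--Schwarz inequality we obtain
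\begin{equation}\label{eq:eta}
\int_0^T\eta\,dt\le C+C\Bigl(\int_0^\infty\ell\tau^{-5/2}\,dt\Bigr)^{1/2}\cN(T)\le C+CL^{-3/2}\cN(T)\le C.
\end{equation}
By \eqref{eq:tv}, if $\alpha$ is a fixed smooth function of $\widetilde v+\theta V_x$, or an average of such functions over $\theta$, then
\begin{equation}\label{eq:alpha}
\|\alpha_{xx}\|\lesssim\tau^{-3/4},\qquad\|\alpha_x\|_{\mathscr FL^1}\lesssim\tau^{-1/2},\qquad\|\alpha_t\|_{L^\infty}\lesssim\ell\tau^{-1}+\eta\lesssim\tau^{-1/2}.
\end{equation}

Equation \eqref{eq:V} can be written as
\begin{equation}\label{eq:V2}
V_{tt}+bV_t=a(v)V_{xx}+Q+F,\qquad Q:=\widetilde v_xV_x\int_0^1a'(\widetilde v+\theta V_x)\,d\theta.
\end{equation}
Thus, for $k=0,1,2$, the function $w=\partial_x^kV$ satisfies
\begin{equation}\label{eq:w}
w_{tt}+bw_t-(\alpha_kw_x)_x=f_k:=\partial_x^kF+r_k,
\end{equation}
where $\alpha_0=\int_0^1a(\widetilde v+\theta V_x)\,d\theta$, $\alpha_1=\alpha_2=a(v)$, and
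\[
r_0=0,\qquad r_1=Q_x,\qquad r_2=Q_{xx}+(a(v)_xV_{xx})_x.
\]
The Leibniz rule, \eqref{eq:tv} and \eqref{eq:alpha} give
\begin{equation}\label{eq:r}
\|r_k\|\lesssim\sum_{j=0}^k\tau^{-(k+1-j)/2}\|\partial_x^{j+1}V\|.
\end{equation}
In the two terms where a coefficient $\alpha$ is differentiated twice, we take $\alpha_{xx}$ in $L^2$ and apply $\|y\|_{L^\infty}\le\tau^{-1/4}\|y\|+\tau^{1/4}\|y_x\|$ to $y=V_x$ or $y=V_{xx}$.

\begin{definition}
For $k=0,1,2$ and $w=\partial_x^kV$, put $E_k:=\|w_t\|^2+\int\alpha_kw_x^2\,dx$ and
\begin{gather*}
S_k:=\sup_{[0,T]}\tau^{k+1}E_k,\qquad D_k:=\int_0^T\frac{\tau^{k+1}}\ell\|w_t\|^2\,dt,\\
U_k:=\sup_{[0,T]}\tau^k\|w\|^2,\qquad P_k:=\int_0^T\ell\tau^k\|w_x\|^2\,dt,\\
W_k:=\sup_{[0,T]}\ell^2\tau^k\|w_t\|^2+\int_0^T\ell\tau^k\|w_t\|^2\,dt,\qquad\Sigma_k:=\Xi^2+\sum_{j<k}P_j.
\end{gather*}
\end{definition}

By \eqref{eq:F} and \eqref{eq:r},
\begin{equation}\label{eq:M}
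M_k:=\int_0^T\ell\tau^{k+1}\|f_k\|^2\,dt\le C(\Sigma_k+P_k).
\end{equation}
The energy identity for \eqref{eq:w} is
\begin{equation}\label{eq:energy}
E_k'+2b\|w_t\|^2=\int\alpha_{k,t}w_x^2\,dx+2\int f_kw_t\,dx.
\end{equation}
For $k=2$ it is justified by mollification in $x$ and Friedrichs' commutator lemma, since $\alpha_2$ is Lipschitz.

\begin{lemma}\label{lem:E}
If $T\ge A$, then $S_k+D_k\le C(\Sigma_k+P_k+W_k)$ for $k=0,1,2$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, \eqref{eq:alpha} and $\tau'\asymp\ell$,
\[
(\tau^{k+1}E_k)'+2b\tau^{k+1}\|w_t\|^2\le C\eta\,\tau^{k+1}E_k+C\ell\tau^kE_k+2\tau^{k+1}\|f_k\|\,\|w_t\|.
\]
Gronwall's inequality and \eqref{eq:eta} give
\begin{equation}\label{eq:E1}
S_k+\int_0^Tb\tau^{k+1}\|w_t\|^2\,dt\le C\bigl(\Xi^2+P_k+W_k+(M_kD_k)^{1/2}\bigr).
\end{equation}

Choose $m\ge1$ with $T_m\le T<T_{m+1}$. Divide $[0,T]$ into the intervals $[T_j,T_{j+1}]$, $0\le j\le m-2$, and $[T_{m-1},T]$. Let $I$ be one of them, and let $d=|I|$. By \eqref{eq:part} and Lemma~\ref{lem:aux}(b), on $I$ we have $\ell\asymp d$, $b\le C/d$ and $\sup_I\tau\le C\inf_I\tau$. Moreover $\int_Ib\,dt\ge c_0$. Hence the set
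\[
S:=\{t\in I:b(t)\ge c_0/(2d)\}
\]
satisfies $c_0\le c_0/2+C|S|/d$. That is, $|S|\ge\vartheta d$ with $\vartheta>0$ independent of $I$.

By \eqref{eq:alpha} and $\ell^2\lesssim\tau$, Lemma~\ref{lem:obs} applies with $\kappa=C\sup_I\tau^{-1/2}$ and $f=f_k-bw_t$. Since $b^2\le Cb/d$, it gives
\[
\int_I\|w_t\|^2\,dt\le Cd\int_Ib\|w_t\|^2\,dt+Cd^2\int_I\bigl(\tau^{-1}\|w_x\|^2+\|f_k\|^2\bigr)\,dt.
\]
Multiplying by $d^{-1}\sup_I\tau^{k+1}$ and summing over $I$, we get
\[
D_k\le C\int_0^Tb\tau^{k+1}\|w_t\|^2\,dt+C(P_k+M_k).
\]
The assertion follows from this, \eqref{eq:E1}, \eqref{eq:M} and Young's inequality.
\end{proof}

\begin{lemma}\label{lem:P}
For $k=0,1,2$, we have $U_k+P_k\le C(\Sigma_k+W_k)$.
\end{lemma}

\begin{proof}
Let $\Phi:=\frac12\|w\|^2+g\int ww_t\,dx$. Because $1+g'-bg=0$, equation \eqref{eq:w} gives
\[
\Phi'+g\int\alpha_kw_x^2\,dx=g\|w_t\|^2+g\int f_kw\,dx.
\]
No bound on $g'$ is needed here. We also have
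\[
\tfrac14\|w\|^2-g^2\|w_t\|^2\le\Phi\le\|w\|^2+g^2\|w_t\|^2.
\]
Multiply the identity by $\tau^k$ and integrate in time. The initial term is at most $C\Xi^2$, and the terms containing $\|w_t\|^2$ are at most $CW_k$.

If $k=0$, then $f_0=F$, and \eqref{eq:F} gives
\[
U_0+P_0\le C\bigl(\Xi^2+W_0+\Xi U_0^{1/2}\bigr).
\]
If $k\ge1$, then $\int_0^T\ell\tau^{k-1}\|w\|^2\,dt=P_{k-1}$. Since $\ell^2\lesssim\tau$, the term $kh\tau^{k-1}\Phi$ contributes at most $C(P_{k-1}+W_k)$. Hence
\[
U_k+P_k\le C\bigl(\Xi^2+W_k+P_{k-1}+(M_kP_{k-1})^{1/2}\bigr).
\]
In both cases, \eqref{eq:M} and Young's inequality finish the proof.
\end{proof}

\subsection{Finite-time estimates and conclusion}

\begin{lemma}\label{lem:finite}
For every $t_*>0$, we have $\cN(\min\{T,t_*\})\le C(t_*)\,\Xi$.
\end{lemma}

\begin{proof}
On $[0,t_*]$ we have $\tau\asymp L^2$ and $\ell\asymp1$, with constants depending on $t_*$ but not on $L$. Put $\mathcal E=\|V\|^2+\sum_{k=0}^2L^{2k+2}E_k$. From \eqref{eq:energy}, \eqref{eq:alpha}, \eqref{eq:r} and \eqref{eq:tv},
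\[
\mathcal E'\le C\mathcal E+C\sum_{k=0}^2L^{2k+2}\|\partial_x^kF\|^2\le C\mathcal E+C\Xi^2.
\]
Since $\mathcal E(0)\le C\Xi^2$, Gronwall's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
For $T\ge A$, Lemmas~\ref{lem:E} and~\ref{lem:P} give
\[
S_k+D_k+U_k+P_k\le C_1(\Sigma_k+W_k).
\]
By Lemma~\ref{lem:aux}, $\ell^2/\tau\lesssim(1+H)^{-\rho}\to0$ uniformly in $L$. Fix $t_*\ge A$ such that $C_1\ell^2/\tau\le1/2$ for all $t\ge t_*$ and $L\ge1$. If $T\le t_*$, Lemma~\ref{lem:finite} is the assertion. Otherwise we split $W_k$ at $t_*$ and use Lemma~\ref{lem:finite} on $[0,t_*]$:
\[
C_1W_k\le C\Xi^2+\tfrac12(S_k+D_k).
\]
Thus $S_k+D_k+U_k+P_k\le C\Sigma_k$. By induction on $k$, the right-hand side is at most $C\Xi^2$. Finally, $\cN(T)^2\le CU_0+C\sum_k(S_k+D_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
In the unknowns $(z,y)=(V_x,e^BV_t)$, equation \eqref{eq:V2} becomes
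\[
z_t-e^{-B}y_x=0,\qquad y_t-e^Ba(\widetilde v+z)z_x=e^B(Q+F).
\]
Multiplication of the first equation by $e^{2B}a(\widetilde v+z)$ makes this system symmetric hyperbolic. Its coefficients are smooth in $(x,z)$ and locally Lipschitz in $t$. The term $Q$ is a smooth function of $(x,z)$ that vanishes at $z=0$, and $F\in C([0,\infty);H^2)$. Kato's theorem \cite{Ka} gives a unique local solution $(z,y)$ in $C_tH^2\cap C^1_tH^1$. It continues as long as its $H^2$ norm stays bounded and $\widetilde v+z$ stays away from $0$. Then $V=V_0+\int_0^te^{-B}y\,ds$ is a solution of \eqref{eq:V}.

Take $\varepsilon=\varepsilon_1/(2C_*+2)$. As long as $\cN(T)+\delta L^{1/2}\le\varepsilon_1L^{3/2}$, Proposition~\ref{prop:ap} improves this bound by a factor $1/2$. Since $\cN$ is continuous, the solution is global and $\cN(T)\le C_*\Xi$ for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
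Theorem~\ref{thm:global} gives $\|\partial_x^kV\|=O(\tau^{-k/2})$ for $k\le3$. By \eqref{eq:tv} and \eqref{eq:alpha}, the right-hand side $\mathcal G$ of \eqref{eq:V2} therefore satisfies $\|\partial_x^k\mathcal G\|=O(\tau^{-1-k/2})$ for $k=0,1$. Since $V_t=e^{-B}V_1+\cK\mathcal G$, Lemma~\ref{lem:aux}(c) yields $\|\partial_x^kV_t\|=O(\ell\tau^{-1-k/2})$ for $k=0,1$. By interpolation,
\begin{equation}\label{eq:Vq}
\|V_x\|_{L^q}=O\bigl(\tau^{\frac1{2q}-\frac34}\bigr),\qquad\|V_t\|_{L^q}=O\bigl(\ell\tau^{\frac1{2q}-\frac54}\bigr)\qquad(2\le q\le\infty).
\end{equation}
Now
\[
v-v^{(n)}=V_x+\hat v+\sum_{m=n+1}^NY_{m,x},\qquad u-u^{(n)}-\hat u=V_t+\sum_{m=n+1}^NY_{m,t}.
\]
The norms $\|\hat v\|_{L^q}$ and $\|\hat u\|_{L^\infty}$ decay faster than any power of $t$. So \eqref{eq:main} follows from \eqref{eq:Vq} and Lemma~\ref{lem:corr}. Lemma~\ref{lem:sigma} allows us to replace $(v^{(0)},u^{(0)})$ by $(\bar v,\bar u)$. The explicit rates follow from Lemma~\ref{lem:aux}(a).
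\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
By \eqref{eq:data}, we may take
\begin{align*}
V_0(x)&=g(0)\Bigl(u^\circ\Bigl(\frac xL\Bigr)-u_-\Bigr)-\int_0^{x_0}\Bigl(v^\circ\Bigl(\frac{x+y}L\Bigr)-v_-\Bigr)\,dy,\\
V_1(x)&=g(0)\,\partial_x\Bigl[p\Bigl(v^\circ\Bigl(\frac{x+x_0}L\Bigr)\Bigr)\Bigr].
\end{align*}
The choice of $x_0$ makes $V_0$ vanish at both ends. The functions $V_0(L\,\cdot)$ and $LV_1(L\,\cdot)$ are bounded in $\cS$ uniformly in $L\ge1$. Hence $\Xi\le CL^{1/2}$, and \eqref{eq:small} holds for large $L$.
\end{proof}

\section{Optimality of the rates}\label{sec:5}

Consider two pairs $(v^1,u^1)$ and $(v^2,u^2)$ with $v^i_t=u^i_x$, where each $v^i$ takes values in a compact subset of $(0,\infty)$. Put
\[
z=v^1-v^2,\qquad y=u^1-u^2,\qquad R=\cR(v^1,u^1)-\cR(v^2,u^2).
\]
For $\chi\in C_c^\infty(\R)$ and $X>0$, let $\chi_X(x)=\chi(x/X)$ and
\[
m_X(t):=\int(z\chi_X-gy\chi_X')\,dx.
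\]
By \eqref{eq:gh}, $(gy)_t=-y-g(p(v^1)-p(v^2))_x+gR$. Hence
\[
m_X'=-g\int\bigl(p(v^1)-p(v^2)\bigr)\chi_X''\,dx-g\int R\chi_X'\,dx,
\]
and we obtain
\begin{equation}\label{eq:test}
|m_X|\lesssim X\|z\|_{L^\infty}+\ell\|y\|_{L^\infty},\qquad\Bigl|m_X'+g\int R\chi_X'\,dx\Bigr|\lesssim\frac\ell X\|z\|_{L^\infty}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Take the pairs $(v,u)$ and $(\bar v,\bar u)$, and translate so that $\bar v=\phi(x/\sqrt\tau)$. By \eqref{eq:R0},
\[
R=h^2\tau^{-3/2}\Psi(x/\sqrt\tau),\qquad\Psi(\xi):=-\tfrac12\bigl(\xi\,p(\phi)_\xi\bigr)_\xi.
\]
Since $\Psi$ is a nonzero Schwartz function, it is not constant. We can therefore choose $\chi$ and $c,\theta>0$ such that
\[
\int\Psi(r\xi)\chi'(\xi)\,d\xi\ge c\qquad\text{for }(1+\theta)^{-1/2}\le r\le1.
\]
For large $T$, put $X^2=\tau(T)$, and define $T'$ by $\tau(T')=(1+\theta)X^2$. Then $T'\asymp T$ because $\lambda>-1$, and $\int_T^{T'}g\,dt\asymp X^2$. Consequently
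\[
\int_T^{T'}g\int R\chi_X'\,dx\,dt\gtrsim\ell(T)^2X^{-1}.
\]
By Theorem~\ref{thm:main}, $\|y\|_{L^\infty}\lesssim\ell\tau^{-1/2-\mu_0}$. Integrating \eqref{eq:test} over $[T,T']$, we get
\[
\ell(T)^2X^{-1}\lesssim X\sup_{[T,T']}\|z\|_{L^\infty}+\ell(T)^2X^{-1-2\mu_0}.
\]
The last term is absorbed for large $T$. Hence $\sup_{[T,T']}\|z\|_{L^\infty}\gtrsim\ell(T)^2X^{-2}\asymp T^{\lambda-1}$.

(ii) Let
\[
Z(x)=\frac{\theta}{(2+x^2)^{1/4}\log(2+x^2)}\in H^3,
\]
with $\theta>0$ so small that $(V_0+Z,V_1)$ satisfies \eqref{eq:small}. Take the pairs $(v^Z,u^Z)$ and $(v,u)$. Then $R=0$, $y(0)=0$ and $z(0)=Z'$. By \eqref{eq:Vq} and Lemma~\ref{lem:aux}(b), $\ell\|y\|_{L^\infty}\lesssim\tau^{-1/4-\rho}$.

Suppose that $\|z\|_{L^\infty}\lesssim\tau^{-\mu}$ for some $\mu>3/4$. We may assume $\mu<1$. For large $X$, choose $T$ with $\tau(T)=X^2$. By \eqref{eq:test},
\[
|m_X(0)|\lesssim|m_X(T)|+X^{-1}\int_{L^2}^{X^2}s^{-\mu}\,ds\lesssim X^{1-2\mu}+X^{-1/2-2\rho}.
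\]
Now take $\chi\ge0$, not identically zero and supported in $(1,2)$. Since $-Z'(x)\gtrsim x^{-3/2}/\log x$ for $x\ge2$, we have $|m_X(0)|\gtrsim X^{-1/2}/\log X$. As $1-2\mu<-1/2$ and $\rho>0$, these two bounds contradict each other for large $X$.
\end{proof}

\end{document}
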